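\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathsf T}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf 1}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Erd\H os--R\'enyi laws via Moran subtrees]{Multifractal analysis and Erd\H os--R\'enyi laws for branching random walks via Moran subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

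\begin{abstract}
Attia and Barral computed the Hausdorff dimensions of the level sets of an $\R^d$-valued branching random walk under a random metric, and showed that each level set has a subset of full dimension on which a quantified Erd\H os--R\'enyi law holds. We give a short and self-contained proof of these results. Almost surely, the tree contains a subtree in which one can choose, block after block, to imitate any one of a growing finite list of ordinary random walks. Once this subtree is found, the lower bounds are deterministic, and interior, critical and boundary levels are handled together. Only the finiteness of exponential moments is needed, and one subset of full dimension serves for all sequences of scales.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\ge1$ and a random vector $(N,(X_i,\phi_i)_{i\ge1})$ with values in $\N\times(\R^d\times(0,\infty))^{\N}$, such that $\E(N)>1$. As in \cite{AB2}, we work with $N\ge 1$. Attach an independent copy $(N_u,(X_{ui},\phi_{ui})_{i\ge1})$ to every finite word $u$ over $\N=\{1,2,\dots\}$. Let $\TT$ be the Galton--Watson tree rooted at the empty word, in which the children of $u$ are $u1,\dots,uN_u$. We write $\TT_n$ for its $n$th generation, $\partial\TT$ for its set of infinite branches, and $[u]$ for the set of branches through $u$. For $t\in\partial\TT$, with prefixes $t_{|n}$, put
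$$S_nX(t)=\sum_{i=1}^nX_{t_{|i}},\qquad S_n\phi(t)=\sum_{i=1}^n\phi_{t_{|i}}.$$
When $u=t_{|n}$ these sums are also written $SX(u)$ and $S\phi(u)$. The distance between distinct branches with longest common prefix $t\wedge t'$ is $\mathrm d_\phi(t,t')=\exp(-S\phi(t\wedge t'))$, and $\dim$ denotes the corresponding Hausdorff dimension. Our standing assumption is
\begin{equation}\label{mom}
\E\sum_{i=1}^N\exp\big(c(\|X_i\|+\phi_i)\big)<\infty\quad\text{for all }c\ge0.
\end{equation}

Multifractal analysis is concerned with the sets
$$E(X,\alpha)=\{t\in\partial\TT:\ S_nX(t)/n\to\alpha\},\qquad\alpha\in\R^d,$$
and with the sets $E(X,K)$ of branches for which $K$ is the set of limit points of $(S_nX(t)/n)_{n\ge1}$. Let $f^*(\alpha)=\inf_q\,(f(q)-\langle q|\alpha\rangle)$, and set
$$\wt P_X(q)=\log\E\sum_{i=1}^Ne^{\langle q|X_i\rangle},\qquad I_X=\{\alpha\in\R^d:\ \wt P_X^*(\alpha)\ge0\}.$$
Under \eqref{mom}, $I_X$ is convex and compact. For the standard metric the answer is the following.

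\medskip\noindent\textbf{Theorem A (\cite{AB1}).} \emph{Let $\phi_i=1$ for all $i$. Almost surely, $E(X,\alpha)$ has dimension $\wt P_X^*(\alpha)$ for every $\alpha\in I_X$, and is empty for every other $\alpha$.}
\medskip

Laws of Erd\H os--R\'enyi type \cite{ER} describe the increments of the walk over short windows along one branch. Given an increasing sequence of integers $\wt k=(k(n))_{n\ge1}$, put
$$\Lambda^t_{\wt k,n}(\lambda)=\log\Big(\frac1{nk(n)}\sum_{i=0}^{nk(n)-1}\exp\langle\lambda|S_{i+n}X(t)-S_iX(t)\rangle\Big).$$
Let $\Lambda:\R^d\to\R$ be convex and differentiable, and write
$$R(\lambda)=-\Lambda^*(\nabla\Lambda(\lambda))=\langle\lambda|\nabla\Lambda(\lambda)\rangle-\Lambda(\lambda).$$
Let $\kappa$ and $\kappa'$ be the lower and upper limits of $n^{-1}\log k(n)$. Following \cite{BL,AB2}, we say that $\LD(\Lambda,\wt k)$ holds at $t$ if the following is true for all $\lambda\in\R^d$.
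\begin{enumerate}
\item If $R(\lambda)<\kappa$, then $n^{-1}\Lambda^t_{\wt k,n}(\lambda)\to\Lambda(\lambda)$.
\item If $R(\lambda)>\kappa'$, there is $\varepsilon>0$ such that, for large $n$, none of the averages $(S_{i+n}X(t)-S_iX(t))/n$, $0\le i<nk(n)$, lies in $B(\nabla\Lambda(\lambda),\varepsilon)$.
\item If $R(\lambda)=\kappa=\kappa'$ and $\theta\mapsto\Lambda(\theta\lambda)$ is strictly convex at $1$, then for all $\theta\ge1$,
$$n^{-1}\Lambda^t_{\wt k,n}(\theta\lambda)\to\Lambda(\lambda)+(\theta-1)\langle\lambda|\nabla\Lambda(\lambda)\rangle.$$
\end{enumerate}
As recorded in \cite{AB2}, the G\"artner--Ellis theorem turns (1) into a local large deviation estimate for the empirical distribution of these averages.

\medskip\noindent\textbf{Theorem B (\cite{BL}, see also \cite{AB2}).} \emph{Fix $\wt k$ and a non-degenerate Mandelbrot measure $\nu$ with weights $(W_i)$, such that $\Lambda(\lambda)=\log\E\sum_{i\le N}W_ie^{\langle\lambda|X_i\rangle}$ is finite for all $\lambda$. Almost surely, $\LD(\Lambda,\wt k)$ holds at $\nu$-almost every branch.}
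\medskip

Attia and Barral \cite{AB2} extended Theorem A to $\mathrm d_\phi$, and proved that a law $\LD(\Lambda_\alpha,\wt k)$ holds on a subset of full dimension of $E(X,\alpha)$, for all $\alpha\in I_X$ simultaneously. Our purpose is to give a simpler proof of their three theorems. We use neither Theorems A and B nor any result of \cite{AB2}.

We first define the dimensions and the functions $\Lambda_\alpha$. For a Borel set $F\subset\R^d$, let $\mu(F)=\E\,\#\{i\le N:X_i\in F\}$ be its \emph{mass}, and let
$$G^F_\alpha(q,s)=\E\sum_{i=1}^N\ind_F(X_i)\exp\big(\langle q|X_i-\alpha\rangle-s\phi_i\big).$$
If $\mu(F)>0$, the equation $G^F_\alpha(q,s)=1$ has a unique solution $s=P^F_\alpha(q)$, and we put $D^F(\alpha)=\inf_qP^F_\alpha(q)$. The superscript is omitted when $F=\R^d$. Thus $D(\alpha)$ is the number denoted by $\wt P^*_{X,\phi,\alpha}(0)$ in \cite{AB2}, and
\begin{equation}\label{Dchar}
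s>D(\alpha)\iff\inf_qG_\alpha(q,s)<1.
\end{equation}
In particular $I_X=\{D\ge0\}$.

An affine subspace $F$, with direction $\vec F$, is \emph{accessible} if there is a chain $\R^d=F_0\supset\dots\supset F_p=F$, $p\ge0$, in which each $F_{i+1}$ is an affine hyperplane of $F_i$ bounding an open half-space of $F_i$ of mass zero. It is a \emph{face} if, in addition, $\mu(F)>0$ and every affine subspace strictly contained in $F$ has smaller mass.

\begin{proposition}\label{prop:q}
Let $\alpha\in I_X$. There is a smallest accessible subspace $F_\alpha$ containing $\alpha$. It is a face, and $\mu(F_\alpha)\ge1$. The function $P_\alpha^{F_\alpha}$ attains its minimum over $\vec F_\alpha$ at a unique point $q_\alpha$, and this minimum is $D(\alpha)$.
\end{proposition}

For $\alpha\in I_X$ we can therefore set
\begin{equation}\label{Lalpha}
\Lambda_\alpha(\lambda)=\log\E\sum_{i=1}^N\ind_{F_\alpha}(X_i)\exp\big(\langle\lambda|X_i\rangle+\langle q_\alpha|X_i-\alpha\rangle-D(\alpha)\phi_i\big).
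\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{mom}. Almost surely, the following holds for every $\alpha\in\R^d$ and every non-empty compact connected set $K\subset\R^d$. The set $E(X,\alpha)$ is empty if $\alpha\notin I_X$, and has dimension $D(\alpha)$ otherwise. The set $E(X,K)$ is empty if $K\not\subset I_X$, and has dimension $\inf_KD$ otherwise.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{mom}. Almost surely, for every $\alpha\in I_X$,
$$\dim\big\{t\in E(X,\alpha):\ \LD(\Lambda_\alpha,\wt k)\text{ holds at $t$ for every increasing }\wt k\big\}=D(\alpha).$$
\end{theorem}

By inclusion, this has the following consequence.

\begin{corollary}\label{cor}
Almost surely, for every $\alpha\in I_X$ and every family $\mathcal K$ of increasing sequences, the set of $t\in E(X,\alpha)$ satisfying $\LD(\Lambda_\alpha,\wt k)$ for all $\wt k\in\mathcal K$ has the same dimension as $E(X,\alpha)$.
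\end{corollary}

\subsection*{Decomposition of $I_X$ and identification of the functions $\Lambda_\alpha$}
The statements of \cite{AB2} distinguish several kinds of levels, under the harmless assumption that
\begin{equation}\label{nondeg}
\text{no affine hyperplane of $\R^d$ has full mass.}
\end{equation}
To compare them with ours, set
$$(\partial I_X)_{\crit}=\{\alpha\in\nabla\wt P_X(\R^d):\wt P_X^*(\alpha)=0\},\qquad\wt I_X=\inte I_X\cup(\partial I_X)_{\crit}.$$
Let $\mathcal C_X$ be the closed convex hull of the support of $\mu$. Let $\mathcal H_X$ be the set of its supporting hyperplanes, and $\wt{\mathcal H}_X$ the set of those having mass at least $1$. Let $\mathcal F_X$ be the set of faces $F\ne\R^d$ with $\mu(F)\ge1$. For a face $F$, put $\wt P^F_X(q)=\log\E\sum_{i\le N}\ind_F(X_i)e^{\langle q|X_i\rangle}$ and
$$\alpha_F=\nabla\wt P^F_X(0),\qquad I^F_X=\{\alpha\in F:(\wt P^F_X)^*(\alpha)\ge0\},\qquad\wt I^F_X=I^F_X\cap\nabla\wt P^F_X(\R^d).$$

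\begin{theorem}\label{thm3}
Assume \eqref{mom} and \eqref{nondeg}.
\begin{enumerate}
\item $\wt{\mathcal H}_X=\{H\in\mathcal H_X:H\cap I_X\ne\emptyset\}$.
\item $\wt I_X=I_X\cap\inte\mathcal C_X$, and $I_X\setminus\wt I_X=\bigcup_{H\in\wt{\mathcal H}_X}H\cap I_X=\bigsqcup_{F\in\mathcal F_X}\wt I^F_X$.
\item The following are equivalent: \emph{(a)} $(\partial I_X)_{\crit}=\emptyset$; \emph{(b)} $I_X=\mathcal C_X$; \emph{(c)} $\mathcal C_X$ is bounded and $\wt{\mathcal H}_X=\mathcal H_X$; \emph{(d)} $\mathcal C_X$ is a polytope whose vertices all have mass at least $1$.
\item If $F\in\mathcal F_X$, then $F\cap I_X=I^F_X$, and $D=D^F$ on this set. If moreover $\mu(F)=1$, then $I^F_X=\wt I^F_X=\{\alpha_F\}$, $D(\alpha_F)=0$ and $q_{\alpha_F}=0$.
\item One has $F_\alpha=\R^d$ for $\alpha\in\wt I_X$, and $F_\alpha=F$ for $F\in\mathcal F_X$ and $\alpha\in\wt I^F_X$.
\end{enumerate}
\end{theorem}

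We check in Lemma~\ref{lem:rec} that $\mathcal F_X$ is the family defined recursively in \cite{AB2}. By (4) and (5), the function \eqref{Lalpha} is then the function $\Lambda_{\psi_\alpha}$ of \cite{AB2} when $\alpha\in\wt I_X$, and the function $\Lambda^F_\alpha$ of \cite{AB2} when $\alpha\in\wt I^F_X$. Hence the results above contain Theorems 1.1--1.3 of \cite{AB2} and their corollaries, up to the correction in Remark~\ref{rem}(2).

\begin{remark}\label{rem}
(1) Besides \eqref{mom}, the theorems of \cite{AB2} assume moments of order larger than $1$ for $N$ or for the sums of weights. Those on Erd\H os--R\'enyi laws also assume bounds on tilted or conditional means of the $\phi_i$. We need none of these conditions.

(2) In \cite[Theorem 1.3(3)]{AB2}, the boundedness of $\mathcal C_X$ is missing from condition (c). It cannot be omitted. For non-degenerate Gaussian increments, $\mathcal C_X=\R^d$ and $\wt{\mathcal H}_X=\mathcal H_X=\emptyset$, whereas $(\partial I_X)_{\crit}=\partial I_X$.

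(3) The proof in \cite{AB2} constructs uncountably many inhomogeneous Mandelbrot measures. Their convergence, their dimensions and their Erd\H os--R\'enyi behaviour must all be controlled uniformly, and boundary levels require a further argument in Orlicz spaces. Here the probabilistic estimates concern one fixed weight and one finite block at a time, and we only need probabilities tending to $1$, at no particular rate. The blocks starting at generation $M$ have length of order $M/\log M$. This is negligible compared with $M$, which gives the dimension bound. It is also $M^{1-o(1)}$, so each block already displays the Erd\H os--R\'enyi law at the right scale.

(4) The recursion in Lemma~\ref{lem:good} is the classical method for finding regular subtrees in Galton--Watson trees \cite{CCD,PD}. Dayan \cite{Da} used such subtrees to prove almost sure statements for uncountable families of sets, and a generation-dependent version appears in \cite{AEP}. Concatenating typical words into Moran sets is standard for Birkhoff averages \cite{FFW,FLW}. Approximating a level by a slowly varying sequence of weights is the idea of \cite{AB1,AB2}, and our upper bound is the usual covering argument, as in those papers. The moment inequality in Lemma~\ref{lem:count} comes from \cite{KP}. Passing to accessible subspaces is an idea from the theory of exponential families \cite{CM}. That part (3) of $\LD$ follows from part (1) is due to \cite{BL}. We prove all that we need from these sources.
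\end{remark}

Section~\ref{sec2} proves Proposition~\ref{prop:q}. The Moran sets are constructed in Section~\ref{sec3}. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}. The last of these is pure convex geometry and is not used elsewhere.

\section{Justification of the definition of $\Lambda_\alpha$}\label{sec2}

Give the vertex $ui$ the \emph{mark} $\xi_{ui}=(X_{ui},\phi_{ui},N_u)$. Marks belong to $\mathbb M=\R^d\times(0,\infty)\times\N$, on which the coordinates are denoted by $(x,y,z)$. The third coordinate will only serve to truncate weights. We extend $\mu$ to a finite measure on $\mathbb M$ by
$$\mu(f)=\E\sum_{i=1}^Nf(X_i,\phi_i,N),$$
identifying $F\subset\R^d$ with $\{x\in F\}$. A \emph{density} is a non-negative $w\in L^2(\mu)$ with $\mu(w)=1$. By \eqref{mom}, the following quantities are finite:
$$h(w)=-\mu(w\log w),\quad\chi(w)=\mu(wy),\quad\beta(w)=\mu(wx),\quad\Lambda_w(\lambda)=\log\mu(we^{\langle\lambda|x\rangle}).$$
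We also put $R_w(\lambda)=\langle\lambda|\nabla\Lambda_w(\lambda)\rangle-\Lambda_w(\lambda)\ge0$.

\begin{lemma}\label{lem:acc}
Let $F$ be accessible and $\alpha\in F$.
\begin{enumerate}
\item Every density with $\beta(w)=\alpha$ vanishes almost everywhere outside $F$.
\item For every $s$, one has $\inf_{q\in\R^d}G_\alpha(q,s)=\inf_{q\in\vec F}G^F_\alpha(q,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed along the chain. Write $F_{i+1}=\{x\in F_i:\langle e|x-\alpha\rangle=0\}$, where $\langle e|x-\alpha\rangle\le0$ almost everywhere on $F_i$. If $w$ vanishes outside $F_i$ and $\mu(w\langle e|x-\alpha\rangle)=0$, then $w$ vanishes outside $F_{i+1}$. This gives (1). By dominated convergence,
$$G_\alpha^{F_i}(q,s)\ge G_\alpha^{F_{i+1}}(q,s)=\lim_{\theta\to\infty}G_\alpha^{F_i}(q+\theta e,s),$$
so the two functions have the same infimum over $q\in\R^d$. Finally, $G^F_\alpha(q,s)$ depends on $q$ only through its orthogonal projection on $\vec F$.
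\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:q}]
Let $F$ be an accessible subspace containing $\alpha$, of minimal dimension. By minimality,
\begin{equation}\label{sides}
\mu\{x\in F:\langle e|x-\alpha\rangle>0\}>0\quad\text{for every }e\in\vec F\setminus\{0\}.
\end{equation}
Lemma~\ref{lem:acc}(2) gives $\mu(F)=G^F_\alpha(0,0)\ge1$. Applying \eqref{sides} to $\pm e$ shows that $F$ is a face. By \eqref{sides} and Fatou's lemma, for each $s$ the strictly convex function $G^F_\alpha(\cdot,s)$ on $\vec F$ tends to infinity at infinity.

Let $s_n\downarrow D(\alpha)$. By \eqref{Dchar} and Lemma~\ref{lem:acc}(2), there are $q_n\in\vec F$ with $G^F_\alpha(q_n,s_n)<1$. They are bounded, because $G^F_\alpha(q_n,s_1)<1$. A limit point $q_\alpha$ satisfies
$$G^F_\alpha(q_\alpha,D(\alpha))\le1\le\inf_qG^F_\alpha(q,D(\alpha)).$$
So $G^F_\alpha(\cdot,D(\alpha))$ has minimum $1$ on $\vec F$, attained only at $q_\alpha$. This is the assertion about $P^F_\alpha$. The gradient vanishes at $q_\alpha$, so
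$$w_\alpha=\ind_F(x)\exp\big(\langle q_\alpha|x-\alpha\rangle-D(\alpha)y\big)$$
is a density with mean $\alpha$. By Lemma~\ref{lem:acc}(1), every accessible subspace containing $\alpha$ carries $\mu_{|F}$, hence contains the face $F$.
\end{proof}

The density just found satisfies
\begin{equation}\label{walpha}
\beta(w_\alpha)=\alpha,\qquad h(w_\alpha)=D(\alpha)\chi(w_\alpha)\ge0,\qquad\Lambda_{w_\alpha}=\Lambda_\alpha.
\end{equation}

\section{Some Moran subsets of $\partial\TT$ and simultaneous lower bounds for their Hausdorff dimensions}\label{sec3}

\subsection{Preliminary observations and a countable set of parameters}

Let $\mathcal W$ be the set of densities with $h(w)\ge0$, with the topology of $L^2(\mu)$. Call a density \emph{admissible} if $w>0$ everywhere, $zw$ is bounded, and $h(w)>0$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item The quantities $h(w)$, $\chi(w)$, $\beta(w)$ and, for fixed $\lambda$, $\Lambda_w(\lambda)$ and $R_w(\lambda)$ depend continuously on the density $w\in L^2(\mu)$.
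\item On $\mathcal W$, the function $\chi$ is bounded away from $0$ and $\infty$.
\item There is a sequence $(w_p)_{p\ge1}$ of admissible densities which is dense in $\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $h$, use $|w\log w|\le1+w^2$ and uniform integrability. The other quantities are continuous functions of scalar products of $w$ with elements of $L^2(\mu)$.

(2) Jensen's inequality gives $a\chi(w)\le h(w)+a\chi(w)\le\log\mu(e^{ay})$ for all $a\in\R$. Take $a=1$, and then $a<0$ such that $\mu(e^{ay})<1$.

(3) Let $w\in\mathcal W$ and $0<\theta<1$. The density $w'=(1-\theta)w+\theta/\E(N)$ is positive and tends to $w$ as $\theta\to0$. By concavity, $h(w')\ge\theta\log\E(N)>0$. As $c\to\infty$, the densities $\min(w',c/z)/\mu(\min(w',c/z))$ tend to $w'$, so they are eventually admissible. The claim follows since $L^2(\mu)$ is separable.
\end{proof}

\subsection{Typical blocks}

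Fix an enumeration of the pairs $(\lambda,r)\in\Q^d\times\Q_{>0}$. Consider an admissible $w$ and a word $((x_i,y_i,z_i))_{i\le m}\in\mathbb M^m$. Put $\sigma_i=x_1+\dots+x_i$ and, for given $\lambda$,
$$Z_{i,n}=\exp\big(\langle\lambda|\sigma_{i+n}-\sigma_i\rangle-n\Lambda_w(\lambda)\big),\qquad 0\le i\le m-n.$$

\begin{definition}
Let $\ell\ge2$. The word is \emph{$(w,\ell)$-typical} if
\begin{equation}\tag{T1}
\max_{i\le m}\|\sigma_i-i\beta(w)\|\le m/\ell,\qquad y_1+\dots+y_m\le(1+1/\ell)\,m\chi(w),
\end{equation}
and if, for each of the first $\ell$ pairs $(\lambda,r)$ and each $1\le n\le m$,
\begin{align}
&\sum_{i=0}^{m-n}Z_{i,n}\le2n^2m,\tag{T2}\\
&\max(Z_{0,n},Z_{m-n,n})\le n^2\sqrt m,\tag{T3}\\
&\sum_{i=0}^{m-n}Z_{i,n}\ge m/2\quad\text{whenever }r>R_w(\lambda)\text{ and }e^{rn}\le m.\tag{T4}
\end{align}
\end{definition}

\begin{lemma}\label{lem:typ}
Fix $w$ and $\ell$. The probability that $m$ independent letters with law $w\mu$ form a $(w,\ell)$-typical word tends to $1$ as $m\to\infty$.
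\end{lemma}

\begin{proof}
Condition (T1) follows from the strong law of large numbers. Fix $(\lambda,r)$. The $Z_{i,n}$ have mean $1$, and $Z_{i,n}$ and $Z_{i',n}$ are independent when $|i-i'|\ge n$.

By Markov's inequality, (T2) fails at a given $n$ with probability at most $1/(2n^2)$. For fixed $n$ this probability tends to $0$, by the law of large numbers applied in each residue class modulo $n$. Its sum over $n$ therefore tends to $0$ by dominated convergence. By Markov's inequality again, (T3) fails for some $n$ with probability at most $2m^{-1/2}\sum_nn^{-2}$.

For (T4), suppose $r>R_w(\lambda)$ and choose $\theta<\theta'<1$ with $R_w(\lambda)<\theta r$. The function $\delta\mapsto\Lambda_w((1+\delta)\lambda)-(1+\delta)\Lambda_w(\lambda)$ vanishes at $0$ and has derivative $R_w(\lambda)$ there. So it is at most $\delta\theta r$ for some $\delta>0$. If $e^{rn}\le m$, this gives $\E(Z_{i,n}^{1+\delta})\le m^{\delta\theta}$. The truncations $Z'_{i,n}=\min(Z_{i,n},m^{\theta'})$ then satisfy
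$$\E(Z'_{i,n})\ge1-m^{-\delta(\theta'-\theta)},\qquad\operatorname{Var}\Big(\sum_{i=0}^{m-n}Z'_{i,n}\Big)\le2nm^{1+\theta'}.$$
For large $m$, the mean of this sum is at least $3m/4$ for all $n\le r^{-1}\log m$. By Chebyshev's inequality, (T4) fails for one of these $n$ with probability $O(m^{\theta'-1}\log^2m)$.
\end{proof}

Call $u\in\TT_m$ typical if the word $(\xi_{u_{|i}})_{i\le m}$ is typical. Set
$$b(w,\ell,m)=\big\lceil e^{(1-1/\ell)mh(w)}\big\rceil\ge2.$$

\begin{lemma}\label{lem:count}
Fix $w$ and $\ell$. The probability that $\TT_m$ contains at least $4b(w,\ell,m)$ vertices which are $(w,\ell)$-typical tends to $1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $W(u)=\prod_{i\le|u|}w(\xi_{u_{|i}})$ and $Y_m=\sum_{u\in\TT_m}W(u)$. Then $(Y_m)$ is a martingale of mean $1$. We first show that its limit $Y$ is almost surely positive.

Since $h(w)>0$, there is $\gamma\in(1,2)$ with $\mu(w^\gamma)<1$. Let $c=\sup zw$, so that $W(i)\le c/N$ for $i\le N$. Write $Y_{m+1}=\sum_{i\le N}W(i)Y_m^{(i)}$, where the $Y_m^{(i)}$ are independent copies of $Y_m$. Using $(\sum a_i)^\gamma\le(\sum a_i^{\gamma/2})^2$ and $\E(Y_m^{\gamma/2})\le1$, we get
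$$\E(Y_{m+1}^\gamma)\le\mu(w^\gamma)\E(Y_m^\gamma)+\E\sum_{i\ne i'}(W(i)W(i'))^{\gamma/2}\le\mu(w^\gamma)\E(Y_m^\gamma)+c^\gamma\E(N).$$
So $(Y_m)$ is bounded in $L^\gamma$, and $\pi=\PP(Y=0)<1$. As $w>0$, we have $\pi=\E(\pi^N)$. Since $N\ge1$ and $\E(N)>1$, this forces $\pi=0$.

Now let $A_m$ be the set of typical $u\in\TT_m$ such that $W(u)\le e^{-(1-1/(2\ell))mh(w)}$. By independence of the generations, for $f\ge0$,
$$\E\sum_{u\in\TT_m}W(u)f(\xi_{u_{|1}},\dots,\xi_{u_{|m}})=\int f\,\mathrm d(w\mu)^{\otimes m}.$$
Lemma~\ref{lem:typ} and the law of large numbers for $\log w$ thus give $\E\sum_{u\in\TT_m\setminus A_m}W(u)\to0$. Hence $\sum_{u\in A_m}W(u)\to Y>0$ in probability. The result follows, because
$$\#A_m\ge e^{(1-1/(2\ell))mh(w)}\sum_{u\in A_m}W(u).\qedhere$$
\end{proof}

\subsection{Construction of the subtree}

Let $M_j=\lfloor e^{\sqrt j}\rfloor$ and $m_j=M_{j+1}-M_j$, so that
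\begin{equation}\label{mj}
m_j\sim\frac{M_j}{2\log M_j}.
\end{equation}
The \emph{$j$th block} of a branch $t$ is the word $(\xi_{t_{|i}})_{M_j<i\le M_{j+1}}$. Define
$$\eta(\ell,m)=\sum_{p=1}^{\ell}\Big(\PP\big(\#\{u\in\TT_m\text{ $(w_p,\ell)$-typical}\}<4b(w_p,\ell,m)\big)+\frac1{b(w_p,\ell,m)}\Big).$$
By Lemma~\ref{lem:count}, $\eta(\ell,m)\to0$ as $m\to\infty$ for each $\ell$. We can therefore fix integers $\ell_j\ge2$ tending to infinity so slowly that $\eta_j=\eta(\ell_j,m_j)\to0$. We only consider indices $j\ge j_0$, where $j_0$ is such that $m_j\ge1$ and $\eta_j\le1/2$ from $j_0$ on.

If $u\in\TT_{M_j}$ and $p\le\ell_j$, a \emph{$p$-successor} of $u$ is a descendant of $u$ in $\TT_{M_{j+1}}$ whose last $m_j$ marks form a $(w_p,\ell_j)$-typical word. Write $b_{p,j}=b(w_p,\ell_j,m_j)$.

\begin{lemma}\label{lem:good}
Almost surely, there is a non-empty set of vertices in $\bigcup_{j\ge j_0}\TT_{M_j}$, called good, such that every good $u\in\TT_{M_j}$ has at least $b_{p,j}$ good $p$-successors for each $p\le\ell_j$.
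\end{lemma}

\begin{proof}
Fix $J$, and declare all vertices of $\TT_{M_J}$ to be $J$-good. By backward induction on $j<J$, declare $u\in\TT_{M_j}$ to be $J$-good if it has at least $b_{p,j}$ $J$-good $p$-successors for each $p\le\ell_j$. This depends only on the tree issued from $u$ and on the marks of the strict descendants of $u$.

We claim that a given vertex $u$ of generation $M_j$ fails to be $J$-good with probability at most $\eta_j$. This is clear for $j=J$. Suppose it holds for $j+1$, and condition on the $m_j$ generations following $u$. The descendants of $u$ in $\TT_{M_{j+1}}$ are then $J$-good independently, each with probability at least $1/2$. If $u$ has at least $4b$ $p$-successors, where $b=b_{p,j}$, then fewer than $b$ of them are $J$-good with probability at most
$$\PP\big(\mathrm{Bin}(4b,1/2)<b\big)\le1/b,$$
by Chebyshev's inequality. Summing over $p\le\ell_j$ proves the claim.

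By backward induction, a $(J+1)$-good vertex of generation at most $M_J$ is $J$-good. Call $u$ good if it is $J$-good for all large $J$. Each vertex has finitely many successors, so the good vertices have the required property. Finally, the vertex $1\cdots1\in\TT_{M_j}$ is good with probability at least $1-\eta_j$, and $\eta_j\to0$.
\end{proof}

\subsection{Lower bounds for the Hausdorff dimensions}

\begin{proposition}\label{prop:moran}
Almost surely, the following holds for every sequence $(v_j)$ with $v_j\in\{w_1,\dots,w_{\ell_j}\}$. There is a non-empty set $\Gamma\subset\partial\TT$ with
$$\dim\Gamma\ge\liminf_{j\to\infty}\frac{h(v_j)}{\chi(v_j)},$$
such that for every $t\in\Gamma$, the $j$th block of $t$ is $(v_j,\ell_j)$-typical for all large $j$. Moreover, if $j(i)$ is defined by $M_{j(i)}<i\le M_{j(i)+1}$, then
\begin{equation}\label{lln}
S_nX(t)=\sum_{M_{j_0}<i\le n}\beta(v_{j(i)})+o(n)\qquad(t\in\Gamma).
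\end{equation}
\end{proposition}

\begin{proof}
Work on the event of Lemma~\ref{lem:good}, and write $v_j=w_{p_j}$. Start from a good vertex $u_0\in\TT_{M_{j_1}}$. For $j\ge j_1$, keep exactly $b_{p_j,j}$ good $p_j$-successors of each vertex kept in generation $M_j$. Let $\Gamma$ be the resulting set of branches. Their blocks are typical from $j_1$ on. By (T1), the error in \eqref{lln} is at most $O(1)+\sum_{j\le j(n)}m_j/\ell_j=o(n)$.

Let $\nu$ be the probability measure on $\Gamma$ which divides mass equally at each step. It has no atoms. Suppose that $0<s<\liminf_jh(v_j)/\chi(v_j)$. If $[u]$ meets $\Gamma$ and $M_j\le|u|<M_{j+1}$ with $j\ge j_1$, then
\begin{align*}
-\log\nu([u])&\ge\sum_{i=j_1}^{j-1}(1-1/\ell_i)\,m_ih(v_i),\\
S\phi(u)&\le S\phi(u_0)+\sum_{i=j_1}^{j}(1+1/\ell_i)\,m_i\chi(v_i).
\end{align*}
By Lemma~\ref{lem:W}(2) and \eqref{mj}, the last sum tends to infinity and its last term is negligible. Hence $-\log\nu([u])\ge sS\phi(u)$ for large $j$. So there is $C$ such that $\nu([u])\le Ce^{-sS\phi(u)}$ for all $u$.

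A subset of $\partial\TT$ with at least two points has diameter exactly $e^{-S\phi(u)}$, where $u$ is the longest prefix common to its points, and it is contained in $[u]$. Thus every countable cover $(U_i)$ of $\Gamma$ satisfies $\sum_i(\operatorname{diam}U_i)^s\ge1/C$, and $\dim\Gamma\ge s$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

\subsection{Upper bounds}

Almost surely, for all rational triples $(q,s,c)$ such that $\mu(e^{\langle q|x\rangle-sy-c})<1$, we have
\begin{equation}\label{series}
\sum_{u\in\TT}\exp\big(\langle q|SX(u)\rangle-sS\phi(u)-c|u|\big)<\infty,
\end{equation}
since the expectation of this sum is a convergent geometric series.

Let $\alpha\in\R^d$, and let $s>D(\alpha)$ be rational. By \eqref{Dchar} and continuity, there are rational $q$ and $c$ with $c<\langle q|\alpha\rangle$ for which \eqref{series} holds. The set $U=\{u\in\TT:\langle q|SX(u)\rangle\ge c|u|\}$ then satisfies $\sum_{u\in U}e^{-sS\phi(u)}<\infty$.

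Let $\widehat E(\alpha)$ be the set of branches for which $\alpha$ is a limit point of $S_nX(t)/n$. Each of them has infinitely many prefixes in $U$. If $\alpha\notin I_X$, we may take $s=0$. Then $U$ is finite and $\widehat E(\alpha)$ is empty. If $\alpha\in I_X$, then $s>0$. The covers $\{[u]:u\in U,\ |u|\ge n\}$ show that $\widehat E(\alpha)$ has zero $s$-dimensional Hausdorff measure, so $\dim\widehat E(\alpha)\le D(\alpha)$. It remains to note that $E(X,\alpha)\subset\widehat E(\alpha)$, and that $E(X,K)\subset\widehat E(\alpha)$ for all $\alpha\in K$.

\subsection{Lower bounds}

Work on the event of Proposition~\ref{prop:moran}, and let $K\subset I_X$ be non-empty, compact and connected. For every $\varepsilon>0$, any point of $K$ is the start of a finite $\varepsilon$-dense sequence in $K$ with steps smaller than $\varepsilon$. Concatenating such sequences, we obtain $(a_r)_{r\ge1}$ in $K$, with $\|a_{r+1}-a_r\|\to0$, whose set of limit points is $K$.

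By \eqref{walpha} and Lemma~\ref{lem:W}, there are indices $p_r$ such that
$$\|\beta(w_{p_r})-a_r\|\le1/r,\qquad h(w_{p_r})/\chi(w_{p_r})\ge D(a_r)-1/r.$$
Choose $j_0\le J_1<J_2<\cdots$ such that $\ell_j\ge p_r$ for $j\ge J_r$, and $M_{J_{r+1}}\ge rM_{J_r}$. Put $v_j=w_{p_r}$ for $J_r\le j<J_{r+1}$, and $v_j=w_1$ for $j<J_1$. The set $\Gamma$ given by Proposition~\ref{prop:moran} has dimension at least $\inf_KD$.

Let $M_{J_r}<n\le M_{J_{r+1}}$. The terms of the sum in \eqref{lln} are bounded. All of them are $a_r+o(1)$, except at most $M_{J_{r-1}}\le n/(r-1)$. Hence $S_nX(t)/n-a_r\to0$ for $t\in\Gamma$. This shows that $\Gamma\subset E(X,K)$, and that $\Gamma\subset E(X,\alpha)$ when $K=\{\alpha\}$.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

The theorem rests on the following deterministic statement.

\begin{proposition}\label{prop:ER}
Let $(v_j)$ be admissible densities converging to $w$ in $\mathcal W$. If the $j$th block of a branch $t$ is $(v_j,\ell_j)$-typical for all large $j$, then $\LD(\Lambda_w,\wt k)$ holds at $t$ for every increasing $\wt k$.
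\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Work on the event of Proposition~\ref{prop:moran}. Given $\alpha\in I_X$, let $v_j$ be an element of $\{w_1,\dots,w_{\ell_j}\}$ closest to $w_\alpha$. Then $v_j\to w_\alpha$. By \eqref{walpha} and Lemma~\ref{lem:W}(1), $\beta(v_j)\to\alpha$ and $h(v_j)/\chi(v_j)\to D(\alpha)$. The corresponding set $\Gamma$ is thus contained in $E(X,\alpha)$ and has dimension at least $D(\alpha)$. By Proposition~\ref{prop:ER}, its points satisfy $\LD(\Lambda_\alpha,\wt k)$ for all $\wt k$. The upper bound is given by Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ER}]
Fix $\wt k$. Write $\Lambda=\Lambda_w$, $R=R_w$, $L=nk(n)$ and $f_n=n^{-1}\Lambda^t_{\wt k,n}$. The functions $f_n$ are convex. By a \emph{window} we mean an interval of integers $(i,i+n]$.

\smallskip\noindent\emph{Step 1: $\limsup_nf_n\le\Lambda$ on $\R^d$.}
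Every point is a convex combination of rational points arbitrarily close to it, so it suffices to treat $\lambda\in\Q^d$. Fix $\varepsilon>0$. Choose $J$ such that, for $j\ge J$, the $j$th block satisfies (T2) and (T3) for $v_j$ and this $\lambda$, and $\Lambda_{v_j}(\lambda)\le\Lambda(\lambda)+\varepsilon$. Give the window $(i,i+n]$ the weight
$$V_{i,n}=\exp\big(\langle\lambda|S_{i+n}X(t)-S_iX(t)\rangle-n(\Lambda(\lambda)+\varepsilon)\big).$$
When a window is cut into pieces, its weight is the product of their weights. Inside a block of index $j\ge J$, the weight is at most the corresponding variable $Z$ of that block.

Suppose first that $i\le n^2$, and cut the window at the points $M_j$, $j\ge J$. Since it lies in $(0,2n^2]$, there are $O(\log^2n)$ pieces. The piece contained in $(0,M_J]$, if any, has bounded weight. By (T2), each other piece has weight at most $2m_j^3=O(n^6)$. Hence $V_{i,n}\le\exp(O(\log^3n))$, uniformly in $i\le n^2$.

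Suppose now that $i>n^2$, say $M_j\le i<M_{j+1}$. For large $n$ we have $j\ge J$ and, by \eqref{mj}, $n<m_j$ and $n<m_{j+1}\le4m_j$. So the window either lies inside block $j$, or is one of the $n-1$ windows formed by a suffix of block $j$ and a prefix of block $j+1$. By (T2) and (T3),
$$\sum_{M_j\le i<M_{j+1}}V_{i,n}\le2n^2m_j+n\cdot n^4\sqrt{m_jm_{j+1}}\le4n^5m_j.$$
The lengths $m_j$ of those blocks for which $M_j<L$ add up to at most $2L$. Altogether,
$$\frac1L\sum_{i<L}V_{i,n}\le\exp(O(\log^3n))+8n^5=e^{o(n)},$$
which means that $\limsup_nf_n(\lambda)\le\Lambda(\lambda)+\varepsilon$.

\smallskip\noindent\emph{Step 2: part (1).}
Let $\lambda\in\Q^d$ satisfy $R(\lambda)<\kappa$, and choose a rational $r$ with $R(\lambda)<r<\kappa$. For large $j$, Lemma~\ref{lem:W}(1) gives $R_{v_j}(\lambda)<r$, and $(\lambda,r)$ is among the first $\ell_j$ pairs. By \eqref{mj}, for large $n$ the blocks contained in $(L/2,L]$ have total length at least $L/3$, and each has length $L^{1-o(1)}\ge\max(e^{rn},n)$. Applying (T4) to each of them, and using $\Lambda_{v_j}(\lambda)\to\Lambda(\lambda)$, we get
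$$\sum_{i<L}\exp\langle\lambda|S_{i+n}X(t)-S_iX(t)\rangle\ge\frac L6\,e^{n(\Lambda(\lambda)-o(1))}.$$
Together with Step 1, this gives $f_n\to\Lambda$ at the rational points of the open set $\{R<\kappa\}$. If finite convex functions converge to finite limits on a dense subset of an open ball, they converge locally uniformly on that ball \cite[Theorem 10.8]{Roc}. So $f_n\to\Lambda$ on all of $\{R<\kappa\}$.

\smallskip\noindent\emph{Step 3: part (2).}
If one of the $L$ averages lies in $B(\nabla\Lambda(\lambda),\varepsilon)$, then
$$f_n(\lambda)\ge\langle\lambda|\nabla\Lambda(\lambda)\rangle-\varepsilon\|\lambda\|-n^{-1}\log L.$$
If this happens for infinitely many $n$, Step 1 gives $R(\lambda)\le\kappa'+\varepsilon\|\lambda\|$. When $R(\lambda)>\kappa'$, this is false for small $\varepsilon$.

\smallskip\noindent\emph{Step 4: part (3).}
Put $g(\theta)=\Lambda(\theta\lambda)$ and $g_n(\theta)=f_n(\theta\lambda)$. The function $g$ is a log-Laplace transform and is not affine, so $g''>0$. Hence $R(\theta\lambda)=\theta g'(\theta)-g(\theta)$ is strictly increasing in $\theta\ge0$, and it equals $\kappa$ at $\theta=1$. By Step 2, $g_n\to g$ on $[0,1)$. Let $\theta\ge1$. Bounding $g_n(\theta)$ below by means of its chords over intervals $[\theta_1,\theta_2]\subset[0,1)$, and then letting $\theta_1,\theta_2\to1$, we obtain
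$$\liminf_ng_n(\theta)\ge g(1)+(\theta-1)g'(1).$$
Conversely, $\sum a_i^\theta\le(\sum a_i)^\theta$ gives $g_n(\theta)\le\theta g_n(1)+(\theta-1)n^{-1}\log L$. By Step 1,
$$\limsup_ng_n(\theta)\le\theta g(1)+(\theta-1)(g'(1)-g(1))=g(1)+(\theta-1)g'(1).\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec6}

Let $F$ be a face. By \eqref{nondeg}, $F=\R^d$ is allowed. Lemma~\ref{lem:acc}(2) shows that $F\cap I_X=I^F_X$ and that $D=D^F$ on $F$. We claim that
\begin{equation}\label{strata}
\wt I^F_X=\{\alpha\in I_X:F_\alpha=F\}.
\end{equation}
Indeed, a point $\alpha\in\wt I^F_X$ is the mean of a density proportional to $\ind_Fe^{\langle q|x\rangle}$. By Lemma~\ref{lem:acc}(1), every accessible subspace containing $\alpha$ then contains $F$, so $F_\alpha=F$. Conversely, if $F_\alpha=F$, then \eqref{sides} shows that $G^F_\alpha(\cdot,0)$ attains its minimum at some $q$, and $\nabla\wt P^F_X(q)=\alpha$.

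We also note that, by Jensen's inequality,
\begin{equation}\label{bary}
\text{if $F$ is an affine subspace with $\mu(F)\ge1$, then $\mu(\ind_Fx)/\mu(F)\in F\cap I_X$.}
\end{equation}

\smallskip\noindent(1) A hyperplane $H\in\mathcal H_X$ is accessible. If $\alpha\in H\cap I_X$, then Lemma~\ref{lem:acc}(2) gives $\mu(H)=G^H_\alpha(0,0)\ge1$. The converse is \eqref{bary}.

\smallskip\noindent(2) and (5). By \eqref{walpha}, $I_X\subset\mathcal C_X$. For $\alpha\in I_X$, we have $F_\alpha\ne\R^d$ exactly when $\alpha$ lies in a supporting hyperplane of $\mathcal C_X$. So \eqref{strata} gives
$$I_X\cap\nabla\wt P_X(\R^d)=I_X\cap\inte\mathcal C_X.$$
At interior points of $\mathcal C_X$, \eqref{sides} holds with $F=\R^d$. The concave function $\wt P_X^*$ is therefore finite, hence continuous, on $\inte\mathcal C_X$. It equals $\log\E(N)>0$ at $\nabla\wt P_X(0)$. It follows that $\inte I_X=\{\alpha\in\inte\mathcal C_X:\wt P_X^*(\alpha)>0\}\ne\emptyset$. Consequently,
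\begin{equation}\label{crit}
(\partial I_X)_{\crit}=\partial I_X\cap\inte\mathcal C_X,\qquad\wt I_X=I_X\cap\inte\mathcal C_X.
\end{equation}
The remaining assertions follow from (1), \eqref{strata} and Proposition~\ref{prop:q}.

\smallskip\noindent(3) By \eqref{crit}, condition (a) says that the non-empty set $I_X\cap\inte\mathcal C_X$ is open and closed in $\inte\mathcal C_X$. This is equivalent to (b), since $I_X$ is closed. Condition (b) implies (c), by (1) and the compactness of $I_X$. Under (c), every exposed point of $\mathcal C_X$ has mass at least $1$, so there are finitely many of them. A compact convex set is the closed convex hull of its exposed points (Straszewicz's theorem, see \cite[\S18]{Roc}), so (d) holds. Under (d), the vertices belong to $I_X$ by \eqref{bary}, and (b) follows by convexity.

\smallskip\noindent(4) Only the case $\mu(F)=1$ remains. If $\alpha\in I^F_X$, then $G^F_\alpha(\cdot,0)\ge1=G^F_\alpha(0,0)$. The gradient at $0$ vanishes, so $\alpha=\alpha_F$. The same inequality says that $P^F_\alpha$ has minimum $0$, attained at $0$. Finally, $\alpha_F\in\wt I^F_X$ by \eqref{bary}.\qed

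\medskip

It remains to compare $\mathcal F_X$ with the family $\wt{\mathcal F}^d_X\cup\overline{\mathcal F}^d_X$ of \cite{AB2}, which is obtained as follows. For an affine subspace $E$, let $\mathcal H_E$ be the set of supporting hyperplanes, in $E$, of the closed convex hull of the support of $\mu_{|E}$. An affine subspace $F$ is \emph{selected in $E$} if
\begin{itemize}
\item $\mu(F)\ge1$, and every affine subspace strictly contained in $F$ has smaller mass;
\item $F$ lies in some $H\in\mathcal H_E$, and $\mu(H)=\mu(F)$ for every such $H$.
\end{itemize}
One selects first in $\R^d$, then in each selected $F$ with $\dim F\ge1$ and $\mu(F)>1$, and so on, for $d$ rounds.

\begin{lemma}\label{lem:rec}
The subspaces selected during this procedure are the elements of $\mathcal F_X$.
\end{lemma}

\begin{proof}
Let $E$ be a face. If $H\in\mathcal H_E$ has positive mass, the affine hull of the support of $\mu_{|H}$ is a face, of mass $\mu(H)$. Conversely, every face $F\subsetneq E$ lies in some $H\in\mathcal H_E$. To see this, take the first member of a chain leading to $F$ which does not contain $E$, and intersect it with $E$. These two facts show that the subspaces selected in $E$ are exactly the maximal faces strictly contained in $E$ that have mass at least $1$.

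By induction, every selected subspace belongs to $\mathcal F_X$. Conversely, any $F\in\mathcal F_X$ is joined to $\R^d$ by a maximal chain of faces, with at most $d$ steps. Its intermediate members have positive dimension and mass larger than $\mu(F)\ge1$, so $F$ is selected.
\end{proof}

\end{document}
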